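\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\calclayout

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathbb O}
\newcommand{\J}{\mathbb J}
\newcommand{\I}{\mathbb I}
\newcommand{\co}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\Sw}{\mathcal S}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\Car}{\mathscr C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sF}{\mathsf F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Toy}{\mathrm{Toy}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
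\newcommand{\tr}{\mathrm{tr}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Manin-Drinfeld theorem for moduli of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shnidman computed the intersection number of the Manin-Drinfeld and Heegner-Drinfeld cycles on the moduli space of $\PGL_2$-shtukas with $r$ legs. We prove a relation between the cycles themselves, modulo rational equivalence. If $L(\pi,\frac12)\neq0$, their $\pi$-parts are proportional, and the ratio is a ratio of toric periods. If $L(\pi,\frac12)=0$, the $\pi$-part of the Manin-Drinfeld cycle is rationally trivial for every $r$. This settles a question of Shnidman. More generally, the cycles attached to all quadratic algebras lie on one line in the $\pi$-part of the Chow group. These results hold in every characteristic for unramified $\pi$, and they extend to every level in odd characteristic.

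The proof combines a Poisson summation formula with values in Chow groups and a congruence relation that removes vertical error terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the function field of a smooth, projective, geometrically connected curve $X$ of genus $g_X$ over $k=\F_q$, of characteristic $p$. Let $\pi$ be a cuspidal automorphic representation of $G=\PGL_2$ over $F$. An \'etale quadratic $F$-algebra $K$ determines a double cover $\nu\colon Y\to X$, a torus $T=K^\times/F^\times$ and a quadratic character $\eta$. The cover may be ramified. The algebra may also be split, and then $T$ is the diagonal torus $A$. Throughout, $r\ge0$ is an even integer.

\subsection{Summary}
Suppose first that $\pi$ is unramified. The stack $\Sht_G^r$ of $G$-shtukas with $r$ legs has dimension $2r$, and each $K$ gives a cycle $[\Sht_T^r]$ of dimension $r$ on it. When $K$ is a field this is the Heegner-Drinfeld cycle of Yun and Zhang \cite{YZ,YZ2}. When $K$ is split it is the Manin-Drinfeld cycle of Shnidman \cite{Sh}, an analogue of the cusps on a modular curve. For $\nu$ \'etale and $Y$ geometrically connected, the main theorem of \cite{Sh} is a formula
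\begin{equation}\label{old}
\left\langle[\Sht_A^r]_\pi,[\Sht_T^r]_\pi\right\rangle\doteq\mathscr L^{(r)}(\pi,1/2)\int_{[T]}\phi(t)\,dt,
\end{equation}
where $\phi\in\pi$ is spherical. Two problems about the cycles are left open there. One is whether they are proportional when the period is non-zero. The other is whether $[\Sht_A^r]_\pi$ vanishes in the Chow group when $L(\pi,\frac12)=0$.

We solve both problems. We show that, modulo rational equivalence,
\begin{equation}\label{new}
\Big(\int_{[T]}\phi\Big)\,[\Sht_A^r]_\pi=\Big(\int_{[A]}\phi\Big)\,[\Sht_T^r]_\pi,
\end{equation}
and that $[\Sht_A^r]_\pi=0$ for all $r$ when $L(\pi,\frac12)=0$. Both facts come from an analogue, for any even number of legs, of the theorem of Gross, Kohnen and Zagier that Heegner points lie on a line \cite{GKZ}.

Intersection formulas for Heegner-Drinfeld cycles are known in several further settings \cite{Bi,HS,Li,YZ2}. Liu and Wang \cite{LW,Wang} have described the cohomology classes of Rankin-Selberg cycles, of which the components of $\Sht_A^r$ are essentially the case $\GL_2\times\GL_1$. Those results concern numerical or homological equivalence, and do not produce rational equivalences.

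\subsection{Precise statement of results}
For a smooth Deligne-Mumford stack $S$ locally of finite type over $k$, let $\Ch^r(S)$ be the inverse limit of the codimension $r$ Chow groups of its quasi-compact open substacks, with complex coefficients. The map $\Sht_T^r\to\Sht_G^r$ is finite for every $K$, so it defines a class $[\Sht_T^r]\in\Ch^r(\Sht_G^r)$. No truncation is needed in the split case.

The spherical Hecke algebra $\HH$ acts on $\Ch^r(\Sht_G^r)$. It acts on the spherical line $\pi^U$ by a character $\lambda_\pi$. Let $\Ch^r(\Sht_G^r)_\pi$ be the localization at $\ker\lambda_\pi$, and write $Z_\pi$ for the image of a class $Z$. Thus $Z_\pi=0$ means that $f*Z=0$ in $\Ch^r(\Sht_G^r)$ for some $f\in\HH$ with $\lambda_\pi(f)\ne0$.

The class $[\Sht_T^0]$ is a function on $G(F)\backslash G(\A)/U$. Its integral against $\phi\in\pi^U$ is the toric period $\PP_T(\phi)=\int_{[T]}\phi$. In Theorems \ref{A}, \ref{B} and \ref{C}, the representation $\pi$ is unramified and $p$ is arbitrary.

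\begin{bigtheorem}\label{A}
For every $K$, every $\phi\in\pi^U$ and every even $r\ge0$,
\[
\PP_T(\phi)\,[\Sht_A^r]_\pi=\PP_A(\phi)\,[\Sht_T^r]_\pi\qquad\text{in }\Ch^r(\Sht_G^r)_\pi.
\]
\end{bigtheorem}

A proportionality of this kind is suggested in \cite[\S1.2]{Sh}, with a factor $2^r$ that turns out to be absent. When the central value is zero, we have the following higher Manin-Drinfeld theorem.

\begin{bigtheorem}\label{B}
If $L(\pi,\frac12)=0$, then $[\Sht_A^r]_\pi=0$ for every even $r\geq 0$. If $L(\pi,\frac12)\ne0$ and $g_X\ne1$, then $[\Sht_A^r]_\pi\neq0$ for every even $r\ge0$.
\end{bigtheorem}

\begin{remark}
So the first branch of the alternative in \cite[\S1.2]{Sh} always holds. The expectation in \cite[\S1.3]{Sh} was that $[\Sht_A^r]_\pi\ne0$ as soon as $r$ is at least twice the order of vanishing of $L(\pi,s)$. This fails whenever that order is positive. There is no conflict with \cite{Wang}, where derivatives of $L(\pi,s)^2$ do appear. In that work the cycles lying over the different components of $(X\sqcup X)^r$ are kept apart, whereas $[\Sht_A^r]$ is their sum.
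\end{remark}

Theorem \ref{A} and the vanishing in Theorem \ref{B} follow from the next statement.

\begin{bigtheorem}\label{C}
There are classes $\kappa^r\in\Ch^r(\Sht_G^r)_\pi$, on which $\HH$ acts by $\lambda_\pi$, and numbers $c_K\in\C$ independent of $r$, such that
\[
[\Sht_T^r]_\pi=c_K\,\kappa^r
\]
for all $K$ and all even $r\ge 0$. Moreover, $c_K=0$ if $L(\pi\otimes\eta,\frac12)=0$.
\end{bigtheorem}

Now let $N$ be an effective divisor, and let $\Sht^r_{G,N}\to(X\setminus N)^r$ be the stack of shtukas with full level $N$. A \emph{toric datum} of level $N$ is a pair $\alpha=(K,\varphi)$, where $\varphi$ is a compactly supported $U_N$-invariant function on the set of $F_N$-algebra embeddings $K\otimes_FF_N\to M_2(F_N)$. It defines a class $[\Sht_\alpha^r]\in\Ch^r(\Sht_{G,N}^r)$; see \S\ref{ss:cycles}. Here we localize using the Hecke algebra $\HH^N$ away from $N$.

\begin{bigtheorem}\label{D}
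Let $p$ be odd, and let $\pi$ be any cuspidal representation with $\pi^{U_N}\ne0$. There are $\HH^N$-linear maps $\kappa^r\colon\pi^{U_N}\to\Ch^r(\Sht^r_{G,N})_\pi$, and vectors $c_\alpha\in\pi^{U_N}$ independent of $r$, such that
\[
[\Sht^r_\alpha]_\pi=\kappa^r(c_\alpha)
\]
for all toric data $\alpha=(K,\varphi)$ and all even $r\ge0$. Moreover, $c_\alpha=0$ if $L(\pi\otimes\eta,\frac12)=0$. If $L(\pi,\frac12)\ne0$, one can take for $c_\alpha$ the projection to $\pi$ of the function $[\Sht^0_\alpha]$.
\end{bigtheorem}

In odd characteristic, intersecting (\ref{new}) with $[\Sht_T^r]_\pi$ and using \cite{YZ2} gives back (\ref{old}). Put $\PP_A(\phi,s)=\int_{[A]}\phi(a)|a|^{2s}da$.

\begin{corollary}\label{cor}
Let $p$ be odd, let $\pi$ be unramified, and let $Y$ be geometrically connected, with any ramification over $X$. For non-zero $\phi\in\pi^U$,
\[
\left\langle[\Sht_A^r]_\pi,[\Sht_T^r]_\pi\right\rangle=\frac{\PP_A^{(r)}(\phi,0)\,\PP_T(\bar\phi)}{(\log q)^r\langle\phi,\phi\rangle_{\mathrm{Pet}}}.
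\]
\end{corollary}

\subsection{Questions}
Three points are not settled here. We do not prove Theorem \ref{D} for $p=2$ and $N\neq0$. Our rational equivalences need not have proper support, so we make no claim in the group $\Ch_c$ of \cite{YZ}. Finally, we do not determine the least $r$ for which $\kappa^r\ne0$. It should be the order of vanishing of $L(\pi,s)$; this is tied to the semisimplicity of Frobenius \cite[\S1.3]{YZ2}.

\subsection{Methods}
The cycles $[\Sht_T^r]$ are the regular semisimple terms of a single distribution $\I_r$ on adelic $2\times 2$ matrices, with values in Chow groups. It counts endomorphisms of shtukas. We show that $\I_r$ is invariant under the Fourier transform once finitely many vertical fibers are removed. This is an analogue of the duality behind the modularity of higher theta series on the generic fiber of unitary shtukas. That duality was found by Feng, Yun and Zhang \cite{FYZ} and lifted to Chow groups by Feng and Khan \cite{FK}. Our proof uses only intersection theory on a variety of toy shtukas. The corresponding relation among divisors, for one step, goes back to Ding \cite{Di}.

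Next we study all distributions with the same invariance. For odd $p$ they are metaplectic forms, and we follow Waldspurger's treatment of the Shimura correspondence \cite{Wa}. For $p=2$ the inseparable extension $F^{1/2}$ turns them into forms on $G$ itself.

The last step puts back the vertical fibers. Exchanging two legs changes $[\Sht_T^r]$ by a universal expression in $[\Sht_T^{r-2}]$. This is a version for cycles of the relation that Yun and Zhang use to define Kolyvagin systems, as reported in \cite[\S3]{LW}. By induction on $r$, the vertical error is then an eigenvector for a partial Frobenius. An Eichler-Shimura relation, of the kind proved in cohomology in \cite{La}, forces its $\pi$-part to vanish.

\subsection{Outline}
Section 2 determines the $\pi$-part of the universal invariant distribution. Section 3 constructs $\I_r$ and proves its invariance. Section 4 treats vertical cycles and deduces the theorems.

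\subsection{Notation}
Let $\A$ be the adeles of $F$ and $\OO$ the integral adeles. Put $U=G(\OO)$, with volume $1$, and let $U_N$ be its principal congruence subgroup of level $N$. Write $F_N=\prod_{x\in N}F_x$ and $[H]=H(F)\backslash H(\A)$. A place $x$ has a uniformizer $\varpi_x$ and a residue field $k_x$ of order $q_x$. For a finite set of places $\Sigma$ we have $\HH^\Sigma=\C[\sT_x:x\notin\Sigma]$, where $\sT_x$ is the sum over the $q_x+1$ neighbors in the tree. Fix a non-trivial character $\psi_0$ of $k$. Let $\psi$ be the character of $\A/F$ obtained from $\psi_0$ by taking residues against a non-zero rational differential.

\section{Analytic distribution}

\subsection{Definition of the distribution}
If $p$ is odd, let $V$ be the space of $2\times2$ matrices of trace zero. If $p=2$, let $V=M_2$. In both cases $Q=-\det$ is a non-degenerate quadratic form on $V$. The group $G(\A)$ acts on $\Sw=C_c^\infty(V(\A))$ by conjugation.

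Let $\Gamma$ be the group of operators on $\Sw$ generated by the Fourier transform and by multiplication by $\psi(bQ)$ and $\psi(b\,\tr)$ for $b\in F$. It commutes with $G(\A)$. It contains the action of $\SL_2(F)$ in the Weil representation. So it contains the dilations by $F^\times$, and does not depend on $\psi$. Let
\[
\J\colon\Sw\to\M
\]
be the projection onto the $\Gamma$-coinvariants.

For a monic quadratic $P\in F[y]$, let $V_P\subset V$ be the locus with characteristic polynomial $P$. By Fourier analysis on $\A/F$, any $\Gamma$-invariant linear map $D$ is a sum $\sum_PD_P$, finite on each $\Phi$, where $D_P(\Phi)$ depends only on the restriction of $\Phi$ to $V_P(\A)$. We say that $\Phi$ has \emph{type $P$} if it vanishes on $V_{P'}(\A)$ for all $P'\neq P$. Since $F$ is discrete in $\A$, each element of $C_c^\infty(V_P(\A))$ extends to a function of type $P$.

For each $K$, fix a presentation $K=F[y]/(P_K)$. We take $P_K=y^2-a$ if $p$ is odd, and $P_K=y^2+y+a$ if $p=2$.

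\begin{theorem}\label{analytic}
Suppose $\pi^{U_N}\neq0$, and suppose $N=0$ if $p=2$. There is an $\HH^N$-linear map $c\colon\Sw^{U_N}\to\pi^{U_N}$ with the following properties.
\begin{enumerate}[$(a)$]
\item If $c(\Phi)=0$, then $\J(f\Phi)=0$ for some $f\in\HH^N$ with $\lambda_\pi(f)\neq0$.
\item If $\Phi$ has type $P_K$ and $L(\pi\otimes\eta,\frac12)=0$, then $c(\Phi)=0$.
\item If $p$ is odd and $L(\pi,\frac12)\ne0$, then $c(\Phi)$ is the projection to $\pi$ of the function $\vartheta_\Phi(g)=\sum_{\xi\in V(F)}\Phi(g^{-1}\xi g)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. We begin with the nilpotent terms.

\begin{lemma}\label{eis}
Let $\OO'\subset\OO^\times$ be an open subgroup, and let $\Sigma$ be a large finite set of places. There is an $f\in\HH^\Sigma$ with $\lambda_\pi(f)=1$ and the following property. Let $\Phi$ be a function on the adelic nilpotent cone that is spherical outside $\Sigma$ and invariant under dilation by $\OO'$. Then $f\Phi$ is a linear combination of functions $\Phi'(a\xi)-\Phi'(\xi)$, where $a\in F^\times$ and $\Phi'$ is a dilate of $\Phi$.

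Furthermore, a smooth function on $[G]$ lies in $\pi$ if almost all $\sT_x$ act on it by $\lambda_\pi(\sT_x)$.
\end{lemma}

\begin{proof}
Consider the homomorphism $\HH^\Sigma\to\C[F^\times\backslash\A^\times/\OO']$ sending $\sT_x$ to $[\varpi_x]+q_x[\varpi_x]^{-1}$. The target is integral over the image. If $\lambda_\pi$ vanished on the kernel, it would extend to the target, and $\pi$ would have the Satake parameters of an Eisenstein series outside $\Sigma$. This is impossible \cite{JS}. Choose $f$ in the kernel with $\lambda_\pi(f)=1$.

On nilpotent $\xi$ we have $\sT_x\Phi(\xi)=\Phi(\varpi_x\xi)+q_x\Phi(\varpi_x^{-1}\xi)$, which gives the first claim. The same formula describes the action of $\sT_x$ on constant terms of functions on $[G]$. So a function as in the second claim is cuspidal, and strong multiplicity one applies.
\end{proof}

We will also use Harder's theorem for $G$ and for the metaplectic group \cite[I.2.9]{MW}. It says that the cuspidal functions of a fixed level are supported in a fixed compact set. In particular they form a finite dimensional space.

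\subsection{Metaplectic forms}\label{ss:mp}
Assume that $p$ is odd. Over number fields, the results on the Shimura correspondence in this subsection are due to Waldspurger \cite{Wa}. We give proofs for function fields.

Let $\Mp$ be the double cover of $\SL_2$. Write $n(b)=\smat1b01$ and $m(t)=\smat t00{t^{-1}}$. Let $R\subset G$ and $R'\subset\Mp$ be the upper unipotent subgroups, and put $\psi_a(b)=\psi(ab)$. Let $\omega_a$ be the Weil representation attached to $(V,aQ)$, and $\omega_a^1$ the one attached to the form $a\xi_0^2$ on a line.

We work first over $F_x$. Let $\sigma$ be an irreducible, unitary, genuine representation of $\Mp$. The maximal $\sigma$-isotypic quotient of $\omega_a$ has the form $\sigma\otimes\Theta_a(\sigma)$. We use the following facts.
\begin{itemize}
\item $\Theta_a(\sigma)$ has finite length. It is irreducible or zero if $\sigma$ is supercuspidal \cite[Ch.~3]{MVW}.
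\item If $\Theta_a(\sigma)\ne0$, it has a unique irreducible quotient $\theta_a(\sigma)$. As a representation of $\mathrm O(V)=G\times\{\pm1\}$, this quotient determines $\sigma$ \cite{GT}.
\item A $\psi_a$-Whittaker functional on $\sigma$ is unique up to scalars \cite{GHP}.
\end{itemize}

Write $\xi=\smat{\xi_0}{\xi_1}{\xi_2}{-\xi_0}$. The Fourier transform in $\xi_1$ identifies $\omega_a$ with $C_c^\infty(F_x^2)\otimes\omega_a^1$, where $\SL_2$ acts linearly on $F_x^2$. Restriction to the origin of $F_x^2$ gives an exact sequence
\[
0\to\ind_{R'}^{\Mp}\omega_a^1\to\omega_a\to\omega_a^1\to0,
\]
where $\ind$ denotes genuine compact induction. An element $\smat1u01$ of $R$ acts trivially on the quotient, and by multiplication by $\psi(-2au\xi_0)$ on the subrepresentation. Hence
\begin{equation}\label{whit}
(\omega_a)_{R,\psi_{-2a}}\simeq\ind_{R'}^{\Mp}\psi_a,
\end{equation}
and there is an exact sequence of $A$-modules
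\begin{equation}\label{jac}
(\sigma^\vee)_{R'}\to\Theta_a(\sigma)_R\to(\omega_a^1\otimes\sigma^\vee)_{\Mp}\to0.
\end{equation}
Changing $a$ twists the action of $A$ on the first term by a quadratic character. By (\ref{whit}), $\Theta_a(\sigma)$ has one infinite dimensional constituent if $\sigma$ is $\psi_a$-generic, and none otherwise. Its other constituents are quadratic characters.

\begin{lemma}\label{local}
Suppose that $\theta=\theta_a(\sigma)$ is infinite dimensional and unitary.
\begin{enumerate}[$(a)$]
\item $\Theta_a(\sigma)=\theta$.
\item The restriction of $\theta$ to $G$ determines $\sigma$.
\item If $\Theta_1(\sigma)\ne0$, then $\sigma$ is $\psi_1$-generic.
\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of unitary representations, no unitary character of $A$ occurs in the unnormalized Jacquet module $\theta_R$.

For $(a)$ we may assume that $\sigma$ is not supercuspidal. Then it is not the odd part of $\omega_a^1$. It is not the even part either, since that lifts to the trivial representation: the average of $\omega_a\to\omega_a^1$ over $G(\co_x)$ is $G$-invariant. So the last term of (\ref{jac}) is zero.

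The module $(\omega_a)_{R'}$ consists of functions on the nilpotent cone, which is $\{0\}\cup R\backslash G$. It surjects onto $\sigma_{R'}\otimes\theta$. Therefore
\[
\dim(\sigma^\vee)_{R'}=\dim\sigma_{R'}\le\dim\Hom_G(C_c^\infty(R\backslash G),\theta)=\dim\theta_R.
\]
So the surjections $(\sigma^\vee)_{R'}\to\Theta_a(\sigma)_R\to\theta_R$ are bijective. The kernel of $\Theta_a(\sigma)\to\theta$ is built from characters and has zero Jacquet module. It is thus zero.

For $(b)$, note that $\sigma$ is $\psi_a$-generic. So $\theta$ is a quotient of $(\omega_a)_{R',\psi_a}=C_c^\infty(A\backslash G)$. The Kirillov model shows that $\Hom_G(C_c^\infty(A\backslash G),\theta)$ has dimension at most one. This determines the action of $-1\in\mathrm O(V)$ on $\theta$.

Suppose $(c)$ fails. Then $\Theta_1(\sigma)$ is built from quadratic characters, and $\sigma$ does not occur in $\omega_1^1$. By (\ref{jac}), a unitary character of $A$ occurs in $(\sigma^\vee)_{R'}$. In particular $\sigma$ is not supercuspidal. By the proof of $(a)$, a unitary character then occurs in $\theta_R$, a contradiction.
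\end{proof}

We now work globally.

\begin{lemma}\label{cusp}
Let $\Phi\in\Sw$, $a\in F^\times$, and let $\Sigma$ be large. There is an $f\in\HH^\Sigma$ with $\lambda_\pi(f)=1$ such that the function $h\mapsto\J(\omega_a(h)f\Phi)$ on $\SL_2(F)\backslash\Mp(\A)$ is cuspidal.
\end{lemma}

\begin{proof}
The constant term is $\J_{y^2}(f\omega_a(h)\Phi)$. By the Iwasawa decomposition, the restrictions of the functions $\omega_a(h)\Phi$ to the nilpotent cone are multiples of dilates of finitely many functions. So Lemma \ref{eis} applies to all of them with one group $\OO'$. Finally, $\J_{y^2}$ is invariant under dilation by $F^\times$.
\end{proof}

Let $\mathcal A_0$ be the space of genuine cusp forms, and $W_a$ the $\psi_a$-th Fourier coefficient at the identity. For almost all $x$, Eichler's commutation relation says that $\sT_x$ acts on the vectors of $\omega_a$ that are spherical for both groups as $\eta_a(\varpi_x)\sT'_x$. Here $\sT_x'$ is Shimura's Hecke operator \cite{Shi}, and $\eta_a$ is the character attached to $F[\sqrt a]$.

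We say that an irreducible $\sigma\subset\mathcal A_0$ \emph{belongs to $\pi$} if almost all $\sT'_x$ have eigenvalue $\lambda_\pi(\sT_x)$ on it. Put $\pi_a=\pi\otimes\eta_a$. The \emph{$a$-lift} of $\sigma$ is the span of the functions
\[
g\mapsto\int_{[\SL_2]}\vartheta_{\omega_a(h)\Phi}(g)\,\overline{\varphi(h)}\,dh,\qquad\Phi\in\Sw,\ \varphi\in\sigma.
\]

\begin{lemma}\label{coeff}
Let $\sigma$ belong to $\pi$. If $W_a(\sigma)=0$, then the $a$-lift of $\sigma$ is zero. If $W_a(\sigma)\ne0$, then $\theta_a(\sigma_x)\simeq\pi_{a,x}$ for all $x$, and $L(\pi_a,\frac12)\ne0$.
\end{lemma}

\begin{proof}
The $a$-lift lies in $\pi_a$ by Lemma \ref{eis}. Its Whittaker coefficient unfolds to the integral over $R'(\A)\backslash\SL_2(\A)$ of $\overline{W_a(h\varphi)}$ against the image of $\Phi$ under the adelic form of (\ref{whit}). That image is an arbitrary element of $\ind\,\psi_a$. So the lift is non-zero exactly when $W_a(\sigma)\neq0$. In that case it equals $\pi_a$, and the local assertion follows.

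Assume that this is so. Let $\sigma'\ne0$ be the span of the functions $h\mapsto\int_{[G]}\vartheta_{\omega_a(h)\Phi}\,\bar\phi$, with $\phi\in\pi_a$. They are cuspidal, by Lemma \ref{cusp} for $\pi_a$. As $\sigma'$ is not orthogonal to itself, its $a$-lift is not orthogonal to $\pi_a$, and so has a non-zero Whittaker coefficient. Hence $W_a(\sigma')\neq0$. But $W_a$ selects the terms with $Q(\xi)=1$, so on $\sigma'$ it is an integral of $A$-periods of vectors in $\pi_a$. These periods all vanish if $L(\pi_a,\frac12)=0$ \cite[\S11]{JL}.
\end{proof}

\begin{lemma}\label{multone}
A representation that belongs to $\pi$ occurs only once in $\mathcal A_0$.
\end{lemma}

\begin{proof}
Suppose it occurs twice. Choose $a$ such that $W_a$ is non-zero on one copy. Then $L(\pi_a,\frac12)\ne0$, and all local components are $\psi_a$-generic. By local uniqueness there is a copy $\sigma$ with $W_a(\sigma)=0$. Its $a$-lift is zero.

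Choose $b$ with $W_b(\sigma)\ne0$. Then $b/a$ is not a square. Choose $\xi\in V(F)$ with $aQ(\xi)=b$. We have $V=F\xi\oplus V'$, where $V'$ is an anisotropic plane with character $\chi=\eta_{ab}$. For $\Phi=\Phi_1\otimes\Phi_2$ and $\varphi\in\sigma$, put
\[
Z(s)=\int_{[\SL_2]}\overline{\varphi(h)}\,\vartheta(h,\Phi_1)\,E(h,s,\Phi_2)\,dh.
\]
Here $\vartheta(h,\Phi_1)$ is the theta series of $F\xi$. The Eisenstein series is formed from the standard section $e_s$ of the principal series $I(s,\chi)$ with $e_0(h)=(h\Phi_2)(0)$. By the Siegel-Weil formula \cite{Wei}, it is holomorphic at $s=0$, where it is a multiple of the theta integral over $[\mathrm O(V')]$. So $Z(0)$ is a sum of values of functions in the $a$-lift, and $Z(0)=0$.

For factorizable data, unfolding gives $Z(s)=\prod_xZ_x(s)$, with
\[
Z_x(s)=\int_{R'(F_x)\backslash\SL_2(F_x)}\overline{W_x(h)}\,(h\Phi_{1,x})(\xi)\,e_{s,x}(h)\,dh,
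\]
where $W_x$ is a $\psi_b$-Whittaker function of $\sigma_x$. At an unramified place, write $W_x(m(\varpi_x^n))=\gamma_nq_x^{-3n/2}w_n$, where $\gamma_n$ is the Weil index in $\omega_a(m(\varpi_x^n))$. Put $\lambda=\lambda_{\pi_a}(\sT_x)$. The eigenvalue equation for $\sT'_x$ is Shimura's recursion
\[
w_0=1,\qquad w_1=\lambda-\chi(\varpi_x),\qquad w_{n+1}=\lambda w_n-q_xw_{n-1}.
\]
Thus $Z_x(s)=\sum_nw_nq_x^{-n(s+1)}=L(\pi_{a,x},s+\frac12)/L(\chi_x,s+1)$. The product of these factors is non-zero at $s=0$.

At any other place, the integrals $Z_x(s)$ for all standard sections are rational in $q_x^{-s}$ with a common denominator. One of them is a non-zero constant: take $\Phi_{1,x}$ supported near $\xi$ and the section supported near the Borel subgroup. So their leading Laurent coefficient at $s=0$ has order at most zero. It is a non-zero invariant form on $\bar\sigma_x\otimes\omega_b^1\otimes I(0,\chi_x)$.

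The space $I(0,\chi_x)$ is spanned by the sections coming from the one or two quadratic planes with character $\chi_x$ \cite[\S4]{JL}. If $V''$ is such a plane and $V''\not\simeq V'_x$, then $F_x\xi\oplus V''$ is anisotropic, with the same discriminant as $(V,aQ)$. It therefore does not represent $a$, and the $\psi_a$-generic representation $\sigma_x$ is not a quotient of its Weil representation. So the invariant form is non-zero on the sections coming from $V'_x$. We can thus choose data for which $Z(s)$ does not vanish at $s=0$, a contradiction.
\end{proof}

\begin{proposition}\label{unique}
At most one irreducible $\sigma\subset\mathcal A_0$ belongs to $\pi$ and has $\Theta_1(\sigma_x)\ne0$ for all $x$. For this $\sigma$, we have $\Theta_1(\sigma_x)\simeq\pi_x$ for all $x$.
\end{proposition}

\begin{proof}
Fix $x$. Some $W_b$ is non-zero on $\sigma$, so $\sigma_x$ is $\psi_1$-generic by Lemmas \ref{coeff} and \ref{local}$(c)$. Hence there is a non-zero $\varphi\in\sigma$ on which a given large compact subgroup of $R'(F_x)$ acts by $\psi_1$. If $h\in\Mp(\A)$ is trivial at $x$, then $W_a(h\varphi)=0$ unless $a$ is a square in $F_x$.

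The $\SL_2(F)$-translates of such $h$ are dense, by weak approximation. So $W_a(\sigma)\ne0$ for some $a$ that is a square in $F_x$. Then $\theta_1(\sigma_x)=\theta_a(\sigma_x)\simeq\pi_x$. Now apply Lemma \ref{local}$(a)$ and $(b)$, and Lemma \ref{multone}.
\end{proof}

\subsection{Spectral decomposition}
We prove Theorem \ref{analytic} for odd $p$. If there is no $\sigma$ as in Proposition \ref{unique}, put $c=0$. Otherwise the maximal $\sigma$-isotypic quotient of $\omega_1$ is $\sigma\otimes\pi$. Let $c\colon\Sw\to\pi$ be the quotient map followed by evaluation of forms in $\sigma$ at the identity. It is $\Gamma$-invariant and $G(\A)$-equivariant. On functions of type $y^2-a$, evaluation may be replaced by $W_a$. So $(b)$ follows from Lemma \ref{coeff}.

For $(a)$, choose $f$ as in Lemma \ref{cusp}. The function $h\mapsto\J(\omega_1(h)f\Phi)$ lies in $\mathcal A_0\otimes\M$, and involves finitely many irreducible summands $\sigma'$ of $\mathcal A_0$. By Eichler's relation we may multiply $f$ by further Hecke operators, keeping $\lambda_\pi(f)=1$, to remove those that do not belong to $\pi$. Orthogonal projection to $\sigma'$ is an equivariant map $\omega_1\to\sigma'\otimes\M$, so it factors through $\sigma'\otimes\bigotimes_x\Theta_1(\sigma'_x)$. Only $\sigma$ remains. Therefore $\J(f\Phi)$ is the image of $c(f\Phi)=c(\Phi)$ under a linear map $\pi\to\M$, which proves $(a)$.

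The map in $(c)$ is $\Gamma$-invariant by Poisson summation, and it is $G(\A)$-equivariant. By $(a)$ at all levels and Schur's lemma, it is a multiple of $c$. If $L(\pi,\frac12)\ne0$, the $A$-period is non-zero on $\pi$, so the map is non-zero on some function of type $y^2-1$. Rescaling $c$ gives $(c)$.\qed

\subsection{Characteristic two}
Let $p=2$, and let $\omega$ be the Weil representation of $\SL_2(\A)$ on $\Sw$. Choose a non-square $t\in F$, and define $\psi$ using $dt$ and the trace to $\F_2$. Every adele is uniquely of the form $b=\alpha^2+\beta^2t$. The Cartier operator $\Car(b)=\beta$ satisfies $\psi(b\lambda^2)=\psi(\Car(b)\lambda)$. We claim that
\begin{equation}\label{cartier}
(1+\Car)F=\{a\in F:\psi_x(a)=1\text{ for all }x\}=F\cap(1+\Car)\A.
\end{equation}
Indeed, the annihilator of $(1+\Car)F$ in $\A$ is $\{\lambda:\lambda+\lambda^2\in F\}$. This equals $F+\prod_x\F_2$, because a quadratic extension that splits everywhere is split. This gives the first equality. The second follows since $\psi_x\circ\Car=\psi_x$.

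\subsubsection*{Step 1: reduction to trace zero}
Translation by a scalar matrix $\lambda\in\A$ commutes with multiplication by $\psi(\mu\,\tr)$, and the Fourier transform exchanges the two operations. So a $\Gamma$-invariant map $D$ is a sum $\sum_{u,v\in F}D^{u,v}$, where $D^{u,v}$ transforms by $\psi(u\mu+v\lambda)$. Let $w=\smat0110$. From $\det(\xi+\lambda)=\det\xi+\lambda\,\tr\,\xi+\lambda^2$ we get
\begin{equation}\label{orbits}
D^{u,v}\circ\omega(w)=D^{v,u},\qquad D^{u,v}\circ\omega(n(b))=D^{u,\,v+bu+\Car(b)}\quad(b\in F).
\end{equation}

Let $\Phi\in\Sw^U$. A matrix $\xi\in M_2(F_x)$ is $G(\co_x)$-conjugate to its adjugate $\xi+\tr\,\xi$, as one sees by reducing to a companion matrix. So $D^{u,v}(\Phi)=0$ unless $\psi_x(uv)=1$ for all $x$. Note that $u(v+bu+\Car(b))=uv+(1+\Car)(bu^2)$ and that $\Car$ is surjective. By (\ref{cartier}), each remaining pair $(u,v)$ can be moved to $(0,0)$ by the operations (\ref{orbits}). Hence $\J^{0,0}\colon\Sw^U\to\M^U$ is surjective.

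\subsubsection*{Step 2: forms on $G$}
The map $D^{0,0}$ factors through
\[
\bar\Phi(\xi_1,\xi_2)=\int_\A\Phi\smat{\xi_0}{\xi_1}{\xi_2}{\xi_0}d\xi_0.
\]
Define $\iota\colon G\to\SL_2$ by squaring the entries of a matrix and dividing by its determinant. The group $\iota(G(\A))$ normalizes the translations and multiplications above, so it acts on the functions $\bar\Phi$. Here $\smat1b01$ acts as multiplication by $\psi(b^2\xi_1\xi_2)$, and $\smat a001$ sends $\bar\Phi(\xi)$ to $|a|\bar\Phi(a\xi)$. By (\ref{orbits}),
\[
\Theta_D(\Phi)(h)=D^{0,0}(\omega(\iota h)\Phi)
\]
is a function on $[G]$.

Suppose that $dt$ has no zero or pole at $x$, and that the factor of $\Phi$ at $x$ is $1_{M_2(\co_x)}$. We claim that
\begin{equation}\label{eichler}
\Theta_D(\sT_x\Phi)=\sT_x\Theta_D(\Phi),
\end{equation}
where on the right $\sT_x$ acts on the variable $h$. Each side comes from a function supported on $\varpi_x^{-1}\co_x^2$. Write its argument as $\varpi_x^{-1}v_{-1}+v_0+\cdots$, with $v_i\in k_x^2$. Conjugation acts on $(\xi_1,\xi_2)$ through $\iota$, so the left side counts the lines in $k_x^2$ that contain $v_{-1}$ and $v_0$. By the formulas above, the right side is the indicator function of $\det(v_{-1},v_0)=0$ plus $q_x$ times that of $v_{-1}=v_0=0$. These agree.

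\subsubsection*{Step 3: proof of $(a)$}
The constant term of $\Theta_\J(\Phi)$ sees only the locus $\Car(\xi_1\xi_2)=0$, which is the bijective image of the nilpotent cone. As in Lemma \ref{cusp}, we find $f$ with $\lambda_\pi(f)=1$ such that $\Theta_\J(f\Phi)$ is cuspidal. By (\ref{eichler}) and strong multiplicity one, we may arrange that it lies in $\pi\otimes\M$. The operator $f$ can be taken away from any given finite set of places.

A cusp form is a sum of translates of its first Fourier coefficient. For $\Theta_\J(\Phi)$ this coefficient is an equivariant map $W(\Phi)$ that sees only the locus $\Car(\xi_1\xi_2)=1$. That locus is the bijective image of $V_P(\A)$, for $P=y^2+t$. By Step 1, the localization $\M^U_\pi$ is therefore a quotient of the localization of $C_c^\infty(V_P(\A))^U$.

The $G(\co_x)$-orbits on $V_P(F_x)$ are indexed by the conductor $j\ge0$ of an order in $F_x(\sqrt t)$. The operator $\sT_x$ sends the indicator of orbit $j$ to that of orbit $j+1$ plus earlier ones. So $\M^U_\pi$ is generated by $W(\Phi_0)$, for any $\Phi_0\in\Sw^U$ such that $\bar\Phi_0$ restricts to the indicator of conductor zero.

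Given $x$, take $t$ to be a uniformizer at $x$. Then the factor of $\Phi_0$ at $x$ can be taken to be $1_{M_2(\co_x)}$. Applying (\ref{eichler}) to $f\Phi_0$ shows that $\sT_x$ acts on $\M^U_\pi$ by $\lambda_\pi(\sT_x)$. This holds for every $x$, so $\dim\M^U_\pi\le1$. Embed $\M^U_\pi$ in $\pi^U$, and let $c$ be the resulting map on $\Sw^U$. It satisfies $(a)$.

\subsubsection*{Step 4: proof of $(b)$}
Let $H\subset G$ be the group of matrices $h=\smat\alpha{\beta t}\beta\alpha$, which is the stabilizer of a point of $V_P(F)$. Let $\Omega_F$ and $\Omega_\A$ be the kernels of $1+\Car$ on $F$ and $\A$. They consist of the logarithmic derivatives with respect to $t$. So $b_h=(\det h)'/\det h$ identifies $[H]$ with $\Omega_F\backslash\Omega_\A$. For $\gamma=n(t)w$, a direct computation and (\ref{orbits}) give
\[
\iota(h)=\gamma\, n(b_h)\gamma^{-1},\qquad D^{1,0}=D^{0,0}\circ\omega(\gamma).
\]
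Consequently
\begin{equation}\label{period}
D^{1,0}(\omega(n(b_h))\Phi)=\Theta_D(\omega(\gamma)\Phi)(h).
\end{equation}

Let $\Phi\in\Sw^U$ have type $P_K=y^2+y+a$, and suppose $c(\Phi)\ne0$. By Step 1,
\[
c(\Phi)=\int_{F\backslash\A}\sum_vc^{1,v}(\omega(n(b))\Phi)\psi(ab)\,db=\int_{\Omega_F\backslash\A}c^{1,0}(\omega(n(b))\Phi)\psi(ab)\,db.
\]
The functions $\Theta_c$ lie in $\pi$, and $\psi(ab_h)=\eta(\det h)$ by Schmid's formula \cite[XIV \S5]{Se}. Integrating first over $\Omega_F\backslash\Omega_\A$ and using (\ref{period}), we find a vector $\phi'\in\pi\otimes\eta$ with non-zero $H$-period.

Define $D(\Phi)=\int_{[G]}\vartheta_\Phi\,\phi'$ on all of $\Sw$. Then $D_P\neq0$, so $D^{0,0}\ne0$ by (\ref{orbits}). By (\ref{eichler}) and Lemma \ref{eis}, the functions $\Theta_D$ fill out $\pi\otimes\eta$. So there is a $\Phi_1$ for which
\[
\int_{\Omega_F\backslash\Omega_\A}D^{1,0}(\omega(n(b))\Phi_1)\,db\ne0.
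\]
Let $L\subset\A$ be a compact open subgroup such that $n(L)$ fixes $\Phi_1$. The annihilator $\{\lambda:\lambda+\lambda^2\in L^\perp\}$ of $(1+\Car)L$ is compact. Let $\Phi_2$ be the average of the translates of $\Phi_1$ over this annihilator.

Passing from $\Phi_1$ to $\Phi_2$ multiplies $D^{1,v}(\omega(n(b))\Phi_1)$ by the indicator of the condition $v+b+\Car(b)\in(1+\Car)L$. With (\ref{cartier}) this gives
\[
D_{y^2+y}(\Phi_2)=\int_{\Omega_F\backslash(\Omega_\A+L)}D^{1,0}(\omega(n(b))\Phi_1)\,db\neq0.
\]
The left side is an integral of $A$-periods of translates of $\phi'$. Hence $L(\pi\otimes\eta,\frac12)\ne0$. This completes the proof of Theorem \ref{analytic}.\qed

\section{Geometric distribution}

We will use the following standard observation several times. It applies to stacks of bundles after adding a level structure.

\begin{lemma}\label{fixed}
Let $u,u'\colon C\to B$ be morphisms of schemes of finite type over an algebraically closed field, with $B$ smooth. Suppose that $u'$ factors through a Frobenius morphism. If $u$ is smooth of relative dimension $d$, then $\{u=u'\}$ is smooth of pure dimension $d$. If $u$ is, smooth-locally on $B$, a projection with fiber of dimension $d$, then $\{u=u'\}$ has dimension at most $d$.
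\end{lemma}

\begin{proof}
The first claim holds because $du'=0$. For the second, stratify the reduced fiber by its iterated singular loci.
\end{proof}

\subsection{Heegner-Drinfeld and Manin-Drinfeld cycles}\label{ss:cycles}
Put $X_N=X\setminus N$ and $Y_N=\nu^{-1}(X_N)$. Write $\tau$ for pullback by the Frobenius of a test scheme. The stack $\Sht^r_{G,N}$ classifies chains
\[
\E_0\dashrightarrow\E_1\dashrightarrow\cdots\dashrightarrow\E_r\simeq{}^\tau\E_0
\]
of $G$-torsors with level $N$ structure, in which the $i$-th arrow is an elementary modification at a leg $x_i\in X_N$. Locally on the base we represent the $\E_i$ by rank two bundles. The $i$-th arrow is then an inclusion whose cokernel is a line bundle on the graph of $x_i$. This stack is separated, Deligne-Mumford and smooth of dimension $2r$.

Let $\Sht^r_{K,N}$ classify shtukas with an action of $\nu_*\co_Y$ over $X_N$, compatible with all arrows, that makes each $\E_i$ a line bundle over $Y_N$. The action on $\E_i/\E_{i-1}$ lifts $x_i$ to a point $y_i\in Y_N$. The map to $Y_N^r$ is \'etale. Indeed, over a square-zero thickening ${}^\tau\E_0$ is already determined, and the $y_i$ then determine the rest of the chain. So $\Sht_{K,N}^r$ is smooth of dimension $r$.

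Along $N$ the level structure trivializes the shtuka up to $U_N$. The action of $K$ thus gives a locally constant map from $\Sht^r_{K,N}$ to $V_{P_K}(F_N)/U_N$. Each fiber of this map is finite over $\Sht^r_{G,N}$, because the endomorphisms of a shtuka with bounded poles form a finite scheme over the base. For $\alpha=(K,\varphi)$, let $[\Sht^r_\alpha]$ be the push-forward of the fundamental class of $\Sht^r_{K,N}$ weighted by $\varphi$.

For $N=0$ and $\varphi=1$ this is $[\Sht_T^r]$. The signs $\mu_i$ of \cite{Sh,YZ} do not affect the class, since lowering a line bundle at $y$ and raising it at the conjugate point differ by a twist from $X$.

\subsection{Toy shtukas}
Assume $r>0$. Let $E$ be a $k$-vector space of dimension $n$, and let $r+1<\ell<n-r-1$. Let $\Toy$ be the variety of chains $L_0,\dots,L_r$ of $\ell$-dimensional subspaces of $E$ such that $L_r={}^\tau L_0$ and each $L_i^\flat=L_{i-1}\cap L_i$ has dimension $\ell-1$. By Lemma \ref{fixed}, it is smooth of pure dimension $r(n-1)$.

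On the total space of $\bigoplus_{i=1}^rL_i^\flat$, consider the section
\begin{equation}\label{section}
(v_1,\dots,v_r)\mapsto(v_1-v_2,\ \dots,\ v_{r-1}-v_r,\ v_r-{}^\tau v_1)
\end{equation}
of $\bigoplus_{i=1}^rL_i$. Its zero scheme is the disjoint union, over $v\in E$, of the closed subschemes
\[
Z_v=\{v\in L_i\text{ for all }i\}\subset\Toy.
\]
Let $z(v)\in\Ch^r(\Toy)$ be the contribution of $Z_v$ to the localized top Chern class \cite[\S14.1]{Fu}. Put
\[
e=\prod_ic_1(L_{i-1}/L_i^\flat),\qquad e'=\prod_ic_1(L_i/L_i^\flat).
\]
The excess intersection formula gives $z(0)=e'$. For $v\ne0$, the scheme $Z_v$ is a toy variety for $E/kv$. It is smooth of codimension $r$, so $z(v)=[Z_v]$.

The annihilators $L_i^\perp\subset E^*$ form a chain of the same kind. They give schemes $Z_w^\perp$ and classes $z^\perp(w)$ for $w\in E^*$. Since $r$ is even, passing to annihilators exchanges $e$ and $e'$.

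\begin{proposition}\label{toy}
For every $w\in E^*$, we have $\sum_{v\in E}\psi_0(w(v))\,z(v)=q^\ell z^\perp(w)$.
\end{proposition}

\begin{proof}
Deform the last entry of (\ref{section}) to $t^{q-1}v_r-{}^\tau v_1$, and specialize to $t=0$. Then deform the other entries to $t'v_i-v_{i+1}$, and specialize to $t'=0$. In both families the zero scheme is finite over the product of $\Toy$ and the affine line. So the push-forward of the localized class does not change.

The final section is a regular section of the subbundle $L_2^\flat\oplus\dots\oplus L_r^\flat\oplus{}^\tau L_1^\flat$, and its zero scheme has degree $q^{\ell-1}$ over $\Toy$. The quotient bundle has top Chern class $qe$. This proves the first of the formulas
\begin{equation}\label{total}
\sum_vz(v)=q^\ell e,\qquad\sum_wz^\perp(w)=q^{n-\ell}e',
\end{equation}
and the second is its dual. The first formula is the case $w=0$.

Now let $w\ne0$, and put
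\[
\delta_w=\sum_{w(v)=1}z(v)-q^{\ell-1}e.
\]
Let $O_w\subset\Toy$ be the open set where $w$ is non-zero on every $L_i^\flat$. Over $O_w$, repeat the deformation on the affine bundles $\{w(v_1)=\dots=w(v_r)=t\}$. The deformed section takes values in $\bigoplus_i\ker(w|L_i)$, because $t^{q-1}t-t^q=0$. The ranks of all the $L_i$ and $L_i^\flat$ have dropped by one, so we find that $\delta_w$ restricts to zero on $O_w$.

We claim that $\Toy\setminus(O_w\cup Z_w^\perp)$ has codimension greater than $r$. At a point of this set, $w$ vanishes on some $L_i^\flat$ but not on some $L_j$. The cyclic shift of chains is a homeomorphism of $\Toy$, so we may assume $j=r$. Among chains with no Frobenius condition, the vanishing of $w$ on $L_i^\flat$ has codimension $\ell-1>r$. The stabilizer of $w$ acts transitively on the possible $L_r$, with smooth orbit map. The claim follows from Lemma \ref{fixed}.

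Therefore $\delta_w$ is a combination of the components of $Z_w^\perp$, which is a toy variety for $\ker w$. The finite group $\GL(E)(k)$ permutes the components of $\Toy$ transitively. Indeed, by Lang's theorem the map $(g,L_\bullet)\mapsto(gL_\bullet,\,g\cdot{}^\tau g^{-1})$ makes $\GL(E)\times\Toy$ a $\GL(E)(k)$-torsor over the irreducible variety of pairs $(L_\bullet,g')$ with $L_r=g'\cdot{}^\tau L_0$. The same holds for $\ker w$. Averaging over the stabilizer of $w$, and then moving $w$, we obtain
\[
\delta_w=\beta\,z^\perp(w)
\]
with $\beta$ independent of $w\ne0$.

To find $\beta$, sum over $w$ and use (\ref{total}):
\[
\sum_{w\ne0}\delta_w=q^{n-1}(q^\ell e-e')-(q^n-1)q^{\ell-1}e=-q^{\ell-1}\sum_{w\ne0}z^\perp(w).
\]
A non-zero effective cycle of codimension $r$ is non-zero in $\Ch^r(\Toy)$. For if we allow $L_{i-1}=L_i$, we get a projective scheme whose boundary has dimension at most $(r-1)(n-1)<r(n-2)$. So we may take $\beta=-q^{\ell-1}$.

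Finally, $z(v)$ is invariant under $k^\times$. So the sum in the proposition equals
\[
\sum_vz(v)-q\sum_{w(v)=1}z(v)=-q\,\delta_w=q^\ell z^\perp(w).\qedhere
\]
\end{proof}

\subsection{Geometric distribution}
The group $G(\A)$ acts smoothly on
\[
\Ch^r_\infty=\varinjlim_N\Ch^r(\Sht^r_{G,N}).
\]
We define $\I_r\colon\Sw\to\Ch^r_\infty$ as follows. For $r=0$, put $\I_0(\Phi)=\vartheta_\Phi$.

Let $r>0$. Choose $N\neq0$ such that $\Phi$ is $U_N$-invariant and is the product of a function $\Phi_N$ with the indicators of $V(\co_x)$ for $x\notin N$. Let $\V_i$ be the bundle attached to $\E_i$ and the representation $V$. It is self-dual, and $\V_i^\flat=\V_{i-1}\cap\V_i$ has colength one in both $\V_{i-1}$ and $\V_i$. A $U_N$-stable lattice $\Lambda\subset V(F_N)$ defines modifications $\V_i(\Lambda)$ and $\V_i^\flat(\Lambda)$ along $N$.

Fix a quasi-compact open substack $O\subset\Sht^r_{G,N}$. Take $\Lambda$ so large that it contains the support of $\Phi_N$ and all $H^1(\V_i^\flat(\Lambda))$ vanish over $O$. Then
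\[
L_i=H^0(\V_i(\Lambda)),\qquad L_i^\flat=H^0(\V_i^\flat(\Lambda))
\]
are vector bundles on $O$, and (\ref{section}) makes sense. Its zero scheme $\mathcal Z$ classifies endomorphisms $\xi$ of the shtuka that lie in $V$ and have poles bounded by $\Lambda$. The function $\Phi_N(\xi)$ is locally constant on $\mathcal Z$. We define $\I_r(\Phi)|_O$ to be the push-forward of the localized top Chern class, weighted by this function.

To see that $\mathcal Z\to O$ is finite, choose a $U_N$-stable lattice $\Lambda'\subset\Lambda$ such that $\Phi_N$ is $\Lambda'$-invariant and all $H^0((\V_{i-1}+\V_i)(\Lambda'))$ vanish. Raise the multiplicities in $N$ until $U_N$ acts trivially on $E=\Lambda/\Lambda'$. This replaces $O$ by a finite \'etale cover, which induces an injection on Chow groups. The $L_i$ are now subbundles of $E\otimes\co$. For $\Lambda$ large and $\Lambda'$ small they define a morphism $u\colon O\to\Toy$. Then $\mathcal Z=\coprod_vu^{-1}Z_v$, and
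\begin{equation}\label{pullback}
\I_r(\Phi)|_O=\sum_{v\in E}\Phi_N(v)\,u^*z(v).
\end{equation}

The class does not depend on $\Lambda$. Indeed, if $\Lambda\subset\Lambda_1$, then (\ref{section}) induces an \'etale endomorphism of the affine space $(\Lambda_1/\Lambda)^r$, so the extra equations cut out the smaller total space transversally near $\mathcal Z$. Hence the classes are compatible as $O$ and $N$ grow. The map $\I_r$ is $G(\A)$-equivariant, since $G(F_N)$ changes only the lattices along $N$.

\begin{theorem}\label{poisson}
The distribution $\I_r$ factors through $\J\colon\Sw\to\M$.
\end{theorem}

\begin{proof}
For $r=0$ this is Poisson summation, so let $r>0$. On $\mathcal Z$, the functions $Q(\xi)$ and $\tr\,\xi$ are $\tau$-invariant. They are thus locally constant with values in $F$. This gives the invariance under multiplication by $\psi(bQ)$ and $\psi(b\,\tr)$.

For the Fourier transform, enlarge $N$ so that $\psi$ is unramified outside it. The residue pairing identifies $E^*$ with $\Lambda'^\perp/\Lambda^\perp$. Serre duality identifies $L_i^\perp$ with $H^0(\V_i(\Lambda'^\perp))$. By Riemann-Roch, the self-dual volume of $\Lambda'$ is $q^{\ell-n}$. So (\ref{pullback}) gives
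\[
\I_r(\widehat\Phi)|_O=q^{\ell-n}\sum_{v\in E}\Phi_N(v)\sum_{w\in E^*}\psi_0(w(v))\,u^*z^\perp(w).
\]
By Proposition \ref{toy} for $E^*$, the inner sum is $q^{n-\ell}u^*z(v)$.
\end{proof}

Let $\alpha=(K,\varphi)$ be a toric datum of level $N$. Consider the function on $V_{P_K}(\A)$ whose factor along $N$ is $\varphi$, and whose factor at $x\notin N$ is the indicator of the embeddings that send the maximal order of $K_x$ into $M_2(\co_x)$. Extend it to a function $\Phi_\alpha\in\Sw^{U_N}$ of type $P_K$.

\begin{lemma}\label{toric}
The image of $[\Sht^r_\alpha]$ in $\Ch^r_\infty$ is $\I_r(\Phi_\alpha)$.
\end{lemma}

\begin{proof}
Enlarge $N$ so that $\nu_*\co_Y=\co_X[y]/(P_K)$ over $X_N$. The part of $\mathcal Z$ where $\xi$ has characteristic polynomial $P_K$ is then an open and closed substack of $\Sht^r_{K,N}$, and the weights agree. This stack is smooth of the expected dimension $r$. So its localized Chern class is its fundamental class.
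\end{proof}

\section{Comparison of cycles}

Fix $N$, and write $S^r=\Sht^r_{G,N}$. Call a class in $\Ch^r(S^r)$ \emph{vertical} if it restricts to zero over $(X_N\setminus\Sigma)^r$ for some finite set $\Sigma$. A class that vanishes in $\Ch^r_\infty$ is vertical. Sections 2 and 3 therefore give our relations up to vertical classes. We now remove these.

\subsection{Correspondences}
We use four kinds of operators. Each comes from a correspondence that is proper over its target, so each acts on our Chow groups.
\begin{itemize}
\item For $x\notin N$, the operator $\sT_x$ comes from the pairs of shtukas that differ by an elementary modification along $x$, as in \cite[\S5.3]{YZ}. Where the legs avoid $x$, this correspondence is finite \'etale of degree $q_x+1$.
\item The partial Frobenius $\sP\colon S^r\to S^r$ sends $\E_\bullet$ to $(\E_1,\dots,\E_r,{}^\tau\E_1)$. It is a base change of the relative Frobenius of the surface of elementary modifications of $\E_1$. So it is finite, flat and radicial of degree $q^2$, and $\sP^*\sP_*=q^2$.
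\item For $1\le i<r$, let $\rho_i\colon S^r\to S^r_i$ forget $\E_i$, so that $\E_{i-1}\subset\E_{i+1}$ becomes one modification of colength two. The target is smooth of dimension $2r$ by Lemma \ref{fixed}, and $\rho_i$ is projective. Put $s_i=\rho_i^*\rho_{i*}-1$. Where $x_i\ne x_{i+1}$, this is the involution that exchanges the two legs.
\item Let $j\colon B_i\hookrightarrow S^r$ be the locus where $x_i=x_{i+1}$ and $\E_{i+1}=\E_{i-1}(x_i)$. It is a $\mathbb P^1$-bundle over $S^{r-2}\times X_N$. Let $\mathrm{pr}\colon B_i\to S^{r-2}$ be the projection, and put $C_i=j_*\mathrm{pr}^*$. This is the creation operator of \cite{La}.
\end{itemize}

Two shtukas related by a composite of these correspondences admit an \emph{isogeny}, that is, a generic isomorphism $\E_0\dashrightarrow\E_0'$ commuting with Frobenius. Once the legs are fixed, its relative position takes finitely many values.

\begin{lemma}\label{dimension}
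Over an algebraically closed field, fix $r$ legs, $r'$ legs and an effective divisor $\lambda$. The isogenies of relative position $\lambda$ between shtukas with these two sets of legs form a stack of dimension at most $(r+r')/2$.
\end{lemma}

\begin{proof}
Let $C$ classify two chains $\E_\bullet$ and $\E'_\bullet$, with no Frobenius condition, together with a generic isomorphism that has position $\lambda$ on the first terms and ${}^\tau\lambda$ on the last terms. Let $u$ remember $\E_r\dashrightarrow\E'_{r'}$, and let $u'$ remember the Frobenius twist of $\E_0\dashrightarrow\E_0'$. Both map to the smooth stack of modifications of position ${}^\tau\lambda$. Our stack is $\{u=u'\}$, and $u$ is smooth-locally a projection.

A point in a fiber of $u$ is a collection of paths in Bruhat-Tits trees. They have total length $r+r'+\deg\lambda$, and their endpoints are fixed, at total distance $\deg\lambda$. A step towards the endpoint is forced, and any other step has one parameter. There are $(r+r')/2$ steps of the second kind. Now apply Lemma \ref{fixed}.
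\end{proof}

This gives the following principle. Consider a combination of composites from $S^{r'}$ to $S^r$, as a cycle class on its support. Suppose that the legs range over a scheme $B$, and that the class has dimension $\dim B+(r+r')/2$. Then \emph{the class is zero as soon as it is zero over a dense open subset of $B$}, because the rest of the support has smaller dimension.

For example, $s_i$ is the closure of the graph of the involution above, so it exchanges $x_i$ and $x_{i+1}$. Also, the $\sT_x$ commute with one another and with $\sP_*$, $s_i$ and $C_i$, since this is clear where the legs avoid the places involved.

\subsection{The key identity}

\begin{proposition}\label{key}
For every toric datum $\alpha$, every even $r\ge2$ and $1\le i<r$,
\[
\sP_*[\Sht_\alpha^r]=q\,[\Sht_\alpha^r],\qquad s_i[\Sht_\alpha^r]=[\Sht_\alpha^r]+2\,C_i[\Sht_\alpha^{r-2}].
\]
\end{proposition}

\begin{proof}
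The map $\sP$ lifts to $\Sht^r_{K,N}$, where it is a base change of the Frobenius of $Y$. The lift has degree $q$ and preserves the weights. This gives the first identity.

Let $\Sht_{K,i}$ be defined like $\Sht^r_{K,N}$, with $(y_i,y_{i+1})$ replaced by a divisor $D\in\mathrm{Sym}^2Y_N$. It is smooth of dimension $r$, and $\Sht^r_{K,N}\to\Sht_{K,i}$ has degree two. So $\rho_{i*}[\Sht^r_\alpha]$ is twice the weighted class of $\Sht_{K,i}$.

The fiber product $\Sht_{K,i}\times_{S^r_i}S^r$ classifies the bundles lying halfway between $\nu_*\mathcal L$ and $\nu_*\mathcal L(D)$, where $\E_{i-1}=\nu_*\mathcal L$ over $X_N$. If $D$ is not a fiber of $\nu$, then $\co_X\to\nu_*\co_D$ is onto, and every such bundle is an $\co_Y$-module. If $D=\nu^*x$, every elementary modification at $x$ occurs. The fiber product is therefore the union of $\Sht^r_{K,N}$ and the pullback of $B_i$ to $\Sht^{r-2}_{K,N}$. Both have the expected dimension $r$.

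The first has multiplicity one, since $\rho_i$ is \'etale at its generic points. At a generic point of the second, $\nu$ is \'etale along $D$. Let $t$ and $t'$ be the values of a local coordinate of $X$ at the two points of $D$. The fiber product is the scheme of lines $[a:b]$ stable under $\smat t00{t'}$, with equation $ab(t-t')=0$. This is reduced, so the multiplicity is again one. Hence
\[
\rho_i^*\rho_{i*}[\Sht^r_\alpha]=2[\Sht^r_\alpha]+2\,C_i[\Sht_\alpha^{r-2}].\qedhere
\]
\end{proof}

\subsection{Vertical cycles}
For $r\ge2$, put $\sF_*=s_1\cdots s_{r-1}\sP_*$ and $\sF^*=\sP^*s_{r-1}\cdots s_1$. Where ${}^\tau x_1$ differs from the other legs, these are push-forward and pullback along a radicial morphism $\sF$ of degree $q^2$. It replaces $x_1$ by ${}^\tau x_1$ and fixes the other legs.

\begin{lemma}\label{ES}
Let $x\notin N$ have degree $d$, and let $S_x\subset S^r$ be the divisor where $x_1$ lies over $x$. The operator
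\[
\mathsf E_x=\sT_x-(\sF_*)^d-q_x^{-1}(\sF^*)^d
\]
kills every class pushed forward from $S_x$.
\end{lemma}

\begin{proof}
The divisor $S_x$ is smooth. The restriction of the correspondence $\mathsf E_x$ to $S_x$ has dimension $2r-1$, and its legs range over $x\times X_N^{r-1}$. By the principle above, we may assume that $x_2,\dots,x_r$ avoid $x$.

Let $\Delta$ be the graph of $\sF^d$ on $S_x$, and $\Delta'$ its transpose. The pullback of $S_x$ under $\sF^d$ is $q_xS_x$. So the last two terms of $\mathsf E_x$ restrict to $-\Delta$ and $-\Delta'$. The cycles $\Delta$ and $\Delta'$ are radicial over $S_x$, of degrees $1$ and $q_x$. The $d$ iterations of $\sF$ modify a shtuka once at each geometric point of $x$. Hence $\Delta$ and $\Delta'$ both lie in the Hecke correspondence.

We compute that correspondence near $x_1=y$, where $y$ is a geometric point of $x$. A modification along $x$ is determined by one line $l\subset\E_0|_y$. Frobenius carries $l$ to the other points over $x$, and finally to a line $l^{(q_x)}\subset\E_1|_y$. The only condition is that $\E_0|_y\to\E_1|_y$ sends $l$ into $l^{(q_x)}$. This is one equation of degree $q_x+1$ on a $\mathbb P^1$-bundle. On $S_x$ the map has rank one, and the equation says that $l$ is its kernel or $l^{(q_x)}$ is its image.

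So the Hecke correspondence is finite and flat of degree $q_x+1$ over $S_x$. Comparing degrees, it equals $\Delta+\Delta'$.
\end{proof}

\begin{proposition}\label{vertical}
Let $Z\in\Ch^r(S^r)$ be vertical, with $\sP_*Z=qZ$ and $s_iZ=Z$ for all $i$. Then $Z_\pi=0$.
\end{proposition}

\begin{proof}
Suppose $Z$ vanishes over $(X_N\setminus\Sigma)^r$. On each quasi-compact open substack, $Z$ is then represented by a sum of cycles supported on loci where some $x_i$ lies over some $x\in\Sigma$.

Each operator $\mathsf E_x$ preserves each of these loci, and $\sP_*$ permutes the indices $i$ cyclically. By Lemma \ref{ES}, the operator $\prod_{x\in\Sigma}(q^{-1}\sP_*\mathsf E_x)^r$ kills all such cycles. It therefore kills $Z$, because its value on a quasi-compact open substack depends only on the restriction of $Z$ to a larger one.

By hypothesis, $\sF_*$ and $\sF^*$ act by $q$ on $Z$ and on all its Hecke translates. Hence
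\[
\prod_{x\in\Sigma}(\sT_x-q_x-1)^r\,Z=0.
\]
Finally, $\lambda_\pi(\sT_x)\ne q_x+1$, since $\pi_x$ is not the trivial representation.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorems \ref{C} and \ref{D}]
Let $\mathscr T$ be the free $\HH^N$-module on the toric data of level $N$. Extend $\alpha\mapsto[\Sht_\alpha^r]$ and $\alpha\mapsto\Phi_\alpha$ linearly to $\mathscr T$. Put $c_\alpha=c(\Phi_\alpha)$, with $c$ as in Theorem \ref{analytic}. Lemma \ref{toric} and Proposition \ref{key} hold on all of $\mathscr T$, since the maps involved commute with $\HH^N$.

We claim that if $\alpha\in\mathscr T$ has $c_\alpha=0$, then $[\Sht_\alpha^r]_\pi=0$ for all $r$. We may replace $\alpha$ by $f\alpha$ whenever $\lambda_\pi(f)\neq0$. So by Theorem \ref{analytic}$(a)$ we may assume $\J(\Phi_\alpha)=0$. By Theorem \ref{poisson} and Lemma \ref{toric}, every $[\Sht_\alpha^r]$ is then vertical. For $r=0$ this means that it is zero.

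Let $r\ge2$. By induction, and after replacing $\alpha$ again, we may assume $[\Sht_\alpha^{r-2}]=0$. By Proposition \ref{key}, the class $[\Sht_\alpha^r]$ now satisfies the hypotheses of Proposition \ref{vertical}. This proves the claim.

Thus $\alpha\mapsto[\Sht_\alpha^r]_\pi$ factors through $\alpha\mapsto c_\alpha$. This defines $\kappa^r$ on the span of the $c_\alpha$, and we extend it by zero on a complement. The remaining assertions are Theorem \ref{analytic}$(b)$ and $(c)$. For $N=0$ the space $\pi^U$ is a line, and we obtain Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Integration against $\phi$ factors through $\Ch^0(\Sht^0_G)_\pi$. Let $m$ be its value on $\kappa^0$. Then $\PP_T(\phi)=mc_K$ and $\PP_A(\phi)=mc_{F\oplus F}$. Both sides of the identity equal $mc_Kc_{F\oplus F}\,\kappa^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is the split case of Theorem \ref{C}.

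For the second, note that the fibers of $\mathrm{pr}\colon B_1\to S^{r-2}$ are ruled surfaces over $X$. The normal bundle of $B_1$ is an extension of the tangent bundle of $X$ by the normal line of $B_1$ in $\{x_1=x_2\}$. That line is $\Hom(\E_0/\E_1(-x_1),\E_1/\E_0)$, which has degree $-2$ on each ruling. The self-intersection formula gives
\[
\mathrm{pr}_*\,j^*\,C_1=(-2)(2-2g_X)=4g_X-4.
\]
So $C_1$ is injective when $g_X\ne1$, and it remains so after localization. By Proposition \ref{key}, $[\Sht_A^r]_\pi=0$ then implies $[\Sht_A^{r-2}]_\pi=0$, and eventually $\PP_A(\phi)=0$.

For suitably scaled $\phi\in\pi^U$ we have $\PP_A(\phi,s)=\mathscr L(\pi,2s+\frac12)$, where $\mathscr L(\pi,s)=q^{2(g_X-1)(s-1/2)}L(\pi,s)$; see \cite[\S1.2]{Sh}. So $L(\pi,\frac12)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We recall the pairing. Fix an isomorphism $\overline\Q_\ell\simeq\C$ for a prime $\ell\neq p$. By \cite[Thm.~1.1]{YZ2}, the generalized $\lambda_\pi$-eigenspace in the middle compactly supported cohomology of $\Sht_G^r$ is a finite dimensional direct summand, cut out by some $e_\pi\in\HH$. For a proper cycle $Z'$ one has $\langle Z_\pi,Z'_\pi\rangle=\langle Z,e_\pi*Z'\rangle$. This depends only on the image of $Z$ in $\Ch^r(\Sht^r_G)_\pi$, and it is symmetric when $Z$ is proper. For $Z=[\Sht_A^r]$, it is unchanged on replacing $Z$ by a large proper truncation, as is done in \cite{Sh}.

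By \cite[Cor.~1.4]{YZ2}, there is a non-zero constant $C$, independent of $r$, with
\begin{equation}\label{yz}
\left\langle[\Sht_T^r]_\pi,[\Sht_T^r]_\pi\right\rangle=C\,2^r(\log q)^{-r}\mathscr L^{(r)}(\pi,\tfrac12)\,L(\pi\otimes\eta,\tfrac12).
\end{equation}
For $r=0$ the left side is $|\PP_T(\phi)|^2/\langle\phi,\phi\rangle_{\mathrm{Pet}}$.

If $\PP_T(\phi)=0$, then one of $[\Sht_A^r]_\pi$ and $[\Sht_T^r]_\pi$ vanishes, by Theorems \ref{A} and \ref{B}. Both sides of the corollary are then zero. If $\PP_T(\phi)\ne0$, then $\PP_A(\phi)\ne0$ by (\ref{yz}). Theorem \ref{A} and (\ref{yz}) give
\[
\frac{\langle[\Sht_A^r]_\pi,[\Sht_T^r]_\pi\rangle}{\langle[\Sht_A^0]_\pi,[\Sht_T^0]_\pi\rangle}=\frac{2^r\mathscr L^{(r)}(\pi,\frac12)}{(\log q)^r\mathscr L(\pi,\frac12)}=\frac{\PP_A^{(r)}(\phi,0)}{(\log q)^r\PP_A(\phi)}.
\]
The denominator on the left is $\PP_A(\phi)\PP_T(\bar\phi)/\langle\phi,\phi\rangle_{\mathrm{Pet}}$, and the corollary follows.
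\end{proof}

\end{document}
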